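\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[a4paper, twoside=false, vmargin={2cm,3cm}, includehead]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\newtheorem{corollaryL}{Corollary}
\renewcommand{\thecorollaryL}{\Alph{corollaryL}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of the ergodic theorem along return times]{A short proof of the pointwise ergodic theorem along return times of rapidly mixing systems}
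\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37A30; Secondary: 37A50, 60E15.}

\begin{abstract}
Donoso, Maass and Saavedra-Araya proved that, under a summable decay of correlations, the return times to targets of measure $cn^{-a}$ with $a\in(0,1/2)$ almost surely form an ergodic and pointwise universally $L^2$-good sequence. We give a short, self-contained proof of their theorem. The mixing hypothesis is used once, in a telescoping estimate for an exponential moment, and only its upper half is needed. The same proof covers every $a\in(0,1)$ and every $L^p$ with $p>1$, which answers a question of those authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\mathcal{X},\mu,T)$ be a \emph{measure-preserving system} (m.p.s.), that is, a probability space with a measurable map $T\colon X\to X$ that preserves $\mu$, and let $\mathcal{I}(T)$ be its $\sigma$-algebra of invariant sets. Given positive integers $(a_n)_{n\in\N}$, where $\N=\{1,2,\ldots\}$, consider the averages
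\begin{equation}\label{eq:averages}
\frac1N\sum_{n=1}^N f(T^{a_n}x).
\end{equation}
We call $(a_n)_{n\in\N}$ \emph{pointwise universally $L^p$-good} if they converge almost everywhere for every m.p.s.\ and every $f\in L^p(\mu)$. We call it \emph{ergodic} if they converge in $L^2(\mu)$ to $\E_\mu(f|\mathcal{I}(T))$ for every m.p.s.\ and every $f\in L^2(\mu)$.

Bourgain found two random sources of good sequences. His Return Times Theorem \cite{BourgainIHES} concerns the visits of a typical orbit to a fixed set of positive measure, and produces sequences of positive density. His random ergodic theorem \cite{Bourgain1988} produces sparse ones: if each $n$ is selected independently with probability $n^{-a}$, where $a\in(0,1)$, then almost surely the selected integers are ergodic and pointwise universally $L^p$-good for all $p>1$. In this independent model, the case $p=1$ is due to LaVictoire \cite{LaVictoire} for $a<1/2$, and to Burstein, Catani and Krause \cite{BCK} for $a=1/2$.

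Donoso, Maass and Saavedra-Araya \cite{DMS} combined the two settings by letting an orbit visit targets that shrink with time. The following notions are theirs.

\begin{definition}
Let $(Y,\mathcal{Y},\nu,S)$ be a m.p.s.\ and let $\mathcal{E}=(E_n)_{n\in\N}$ be measurable subsets of $Y$. The \emph{return times} $r_1(y,\mathcal{E})<r_2(y,\mathcal{E})<\cdots$ of a point $y$ are the elements of $\{n\in\N:\ S^ny\in E_n\}$. We say that $\mathcal{E}$ has \emph{decay of correlation against $L^1(\nu)$ with rate $\rho\colon\N\to[0,\infty)$} if, for some $C>0$,
\begin{equation}\label{eq:decay}
\left|\int_{E_n}g\circ S^m\,d\nu-\nu(E_n)\int_Y g\,d\nu\right|\le C\rho(m)\|g\|_{L^1(\nu)}
\end{equation}
whenever $n,m\in\N$ and $g\in L^1(\nu)$ vanishes outside $\bigcup_k E_k$.
\end{definition}

In this paper we give a short proof of the following statement. For $a<1/2$, $p=2$ and decreasing $\rho$, it is \cite[Theorem A]{DMS}.

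\begin{theoremL}\label{thmA}
Let $(Y,\mathcal{Y},\nu,S)$ be a m.p.s.\ and let $\mathcal{E}=(E_n)_{n\in\N}$ be measurable sets. Assume that
\begin{enumerate}
\item $\mathcal{E}$ has decay of correlation against $L^1(\nu)$ with a summable rate, and
\item $\nu(E_n)=cn^{-a}$ for all $n\in\N$, where $c>0$ and $a\in(0,1)$.
\end{enumerate}
Then, for almost every $y\in Y$, the sequence $(r_n(y,\mathcal{E}))_{n\in\N}$ is ergodic and pointwise universally $L^p$-good for every $p>1$.
\end{theoremL}

\begin{corollaryL}\label{corA}
Let $a\in(0,1)$ and let $r\ge2$ be an integer. For Lebesgue almost every $y\in[0,1)$, the set
\[
\big\{n\in\N:\ r^ny \bmod 1\in(0,n^{-a})\big\}
\]
is ergodic and pointwise universally $L^p$-good for every $p>1$.
\end{corollaryL}

As in \cite{DMS}, the main result is a purely probabilistic statement, Theorem \ref{main} below, from which Theorem \ref{thmA} follows at once. It contains \cite[Theorem 3.1]{DMS} and answers \cite[Question 1]{DMS} affirmatively.

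The proof in \cite{DMS} follows Frantzikinakis, Lesigne and Wierdl \cite{FLW}. It uses van der Corput's inequality, a case analysis of four-fold covariances, and a separate law of large numbers. Saavedra-Araya \cite{Saavedra} also works with four-fold covariances, to replace $r^n$ by more general real sequences when $a<1/2$. The closest later result is due to Donoso, Mondal and Saavedra-Araya \cite[Theorem A]{DMoS}, who proved Corollary \ref{corA} for $p=2$ and all $a\in(0,1)$. They approximate the targets by $r$-adic intervals and split the times into residue classes along which the visits are exactly independent. That argument relies on the digit structure of $y\mapsto ry \bmod 1$, which is not available under the general hypothesis.

Our proof needs no covariance computations, approximation or splitting into classes. It rests on two observations. First, the hypothesis bounds the probabilities of intersections from above, and $\exp(\sum_n u_n\one_{E_n})$ is a nonnegative combination of indicators of intersections when all $u_n\ge0$. This leads to a Chernoff-type bound for nonnegative weights (Lemma \ref{lem:exp}). Second, nonnegative weights are enough, because adding a constant to all the weights of a centered sum does not change the expected supremum (Lemma \ref{lem:sup}). The law of large numbers comes out at the end as the case $f=1$.

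The remaining ingredients are classical. The passage from exponential moments to a uniform bound for a random trigonometric polynomial goes back to Salem and Zygmund \cite{SZ}; see \cite{CC} for versions with mixing coefficients. Its use in ergodic theory is Bourgain's \cite{Bourgain1988}, and is also the route taken in \cite{DMoS}. The reduction to a subsequence by positivity is a form of the lacunary trick \cite[Corollary A.2]{FLW}. The idea that upper bounds on intersections suffice for a Chernoff bound is due to Panconesi and Srinivasan \cite{PS}, who treat bounds of product form; see also \cite{IK}. Other Bernstein-type inequalities under decay of correlations can be found in \cite{HS}. None of these results is invoked below. We quote only Birkhoff's ergodic theorem and Herglotz's theorem.

\section{The condition \texorpdfstring{\eqref{P}}{(P+)} and exponential moments}

This section involves no dynamics. We fix a probability space $(\Omega,\mathcal{F},\P)$, with expectation $\E$, and a sequence of events $(E_n)_{n\in\N}$.

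\begin{definition}
The sequence $(E_n)_{n\in\N}$ satisfies \eqref{P} with rate $\rho\colon\N\to[0,\infty)$ if, for all $k\ge2$ and $n_1<\cdots<n_k$,
\begin{equation}\label{P}
\P(E_{n_1}\cap\cdots\cap E_{n_k})\le\big(\P(E_{n_1})+\rho(n_2-n_1)\big)\,\P(E_{n_2}\cap\cdots\cap E_{n_k}).\tag{$\mathrm{P}^{+}$}
\end{equation}
\end{definition}

Property (P) of \cite{DMS} consists of this inequality, the matching lower bound with $-\rho$ in place of $\rho$, and the requirement that $\rho$ decrease to zero. In particular, (P) implies \eqref{P}.

\begin{notation}
We assume that \eqref{P} holds with $R:=\sum_{m\in\N}\rho(m)<\infty$, and we put
\[
X_n:=\one_{E_n},\quad \sigma_n:=\P(E_n),\quad Y_n:=X_n-\sigma_n,\quad W_N:=\sum_{n=1}^N\sigma_n,\quad K:=2+4R.
\]
Sums without explicit limits run over $1\le n\le N$. We write $u_N\ll v_N$ if $u_N/v_N$ is bounded for large $N$.
\end{notation}

The first lemma is the only place where the dependence between the events plays a role.

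\begin{lemma}\label{lem:exp}
If $w_1,\ldots,w_N\in[0,1]$ and $0<s\le1/K$, then
\[
\E\exp\Big(s\sum w_nY_n\Big)\le\exp(Ks^2W_N).
\]
\end{lemma}

\begin{proof}
Let $t_n:=e^{sw_n}-1$, so that $e^{sw_nX_n}=1+t_nX_n$ and $0\le t_n\le sw_n+s^2\le2s$. Define
\[
G_n:=\prod_{n<m\le N}(1+t_mX_m)\quad(0\le n\le N),\qquad q_n:=\frac{\E(X_nG_n)}{\E G_n}\quad(1\le n\le N).
\]
Since $G_{m-1}-G_m=t_mX_mG_m$ and $G_N=1$, we have
\begin{equation}\label{eq:telescope}
G_n=1+\sum_{n<m\le N}t_mX_mG_m\qquad\text{and}\qquad \E G_0=\prod_{n=1}^N(1+t_nq_n).
\end{equation}
Expanding the product shows that $X_mG_m$ is a nonnegative linear combination of indicators of intersections whose smallest index is $m$. Hence \eqref{P} gives $\E(X_nX_mG_m)\le(\sigma_n+\rho(m-n))\,\E(X_mG_m)$ for $n<m$, and the first identity in \eqref{eq:telescope} yields
\[
\E(X_nG_n)\le\sigma_n\,\E G_n+\sum_{n<m\le N}\rho(m-n)\,t_m\,\E(X_mG_m).
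\]
Dividing by $\E G_n$, and using $\E G_n\ge\E G_m$ and $t_m\le 2s$, we get
\begin{equation}\label{eq:q}
q_n\le\sigma_n+2s\sum_{n<m\le N}\rho(m-n)\,q_m.
\end{equation}
Summing \eqref{eq:q} over $n$ gives $\sum q_n\le W_N+2sR\sum q_n$. As $2sR\le1/2$, it follows that $\sum q_n\le2W_N$. Summing \eqref{eq:q} again, now with the weights $w_n$, gives $\sum w_nq_n\le\sum w_n\sigma_n+4sRW_N$. By the second identity in \eqref{eq:telescope},
\[
\log\E G_0\le\sum(sw_n+s^2)q_n\le s\sum w_n\sigma_n+Ks^2W_N.
\]
This is the claim, because $G_0=\exp(s\sum w_nX_n)$.
\end{proof}

Next we estimate the random quantity
\[
M_N:=\frac1{W_N}\sup_{\theta\in\R}\Big|\sum_{n=1}^NY_ne^{in\theta}\Big|.
\]

\begin{lemma}\label{lem:sup}
If $W_N\ge K$, then $\E M_N\le16\sqrt{K/W_N}\,\log N$.
\end{lemma}

\begin{proof}
We have $W_NM_N=\sup_{\theta,\varphi}\sum Y_n\cos(n\theta+\varphi)$. Let $Z$ be the maximum of $\sum w_nY_n$ over the weight vectors
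\[
w_n=\frac{1+\cos(n\theta+\varphi)}2\in[0,1],\qquad \theta,\varphi\in\frac{2\pi}{N^2}\Z,
\]
of which there are at most $N^4$. Moving arbitrary $\theta$ and $\varphi$ to the nearest points of this grid changes each cosine by at most $2\pi/N$. Since $|Y_n|\le1$,
\[
W_NM_N\le2\pi+2Z-\sum Y_n.
\]
The last sum has mean zero, so $W_N\,\E M_N\le2\pi+2\,\E Z$. Take $s:=(KW_N)^{-1/2}\le1/K$. By Jensen's inequality and Lemma \ref{lem:exp},
\[
e^{s\E Z}\le\E e^{sZ}\le\sum_{w}\E\exp\Big(s\sum w_nY_n\Big)\le eN^4.
\]
Thus $\E Z\le(1+4\log N)\sqrt{KW_N}$. The stated bound follows, as $N\ge W_N\ge K\ge2$.
\end{proof}

\section{Proof of the main theorem and applications}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $(E_n)_{n\in\N}$ be events in a probability space $(\Omega,\mathcal{F},\P)$ that satisfy \eqref{P} with a summable rate. Assume that $\P(E_n)=cn^{-a}$ for all $n\in\N$, where $c>0$ and $a\in(0,1)$. Then, for almost every $\omega\in\Omega$, the set $\{n\in\N:\ \omega\in E_n\}$ is infinite, and its increasing enumeration $(\kappa_n(\omega))_{n\in\N}$ has the following property. For every m.p.s.\ $(X,\mathcal{X},\mu,T)$, every $p>1$ and every $f\in L^p(\mu)$,
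\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac1N\sum_{n=1}^Nf(T^{\kappa_n(\omega)}x)=\E_\mu(f|\mathcal{I}(T))(x)
\end{equation}
for almost every $x\in X$. If $f\in L^2(\mu)$, the convergence also holds in $L^2(\mu)$.
\end{theorem}

We use Herglotz's theorem in its usual form, which does not require $T$ to be invertible. For each $g\in L^2(\mu)$ there is a positive measure $\tau_g$ on $[0,2\pi)$, of mass $\|g\|_2^2$, such that
\begin{equation}\label{eq:herglotz}
\Big\|\sum_{n=1}^N c_n\,g\circ T^n\Big\|_2^2=\int\Big|\sum_{n=1}^N c_ne^{in\theta}\Big|^2\,d\tau_g(\theta)
\end{equation}
for all $N\in\N$ and all scalars $c_1,\ldots,c_N$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varepsilon:=(1-a)/4$ and $N_j:=\lceil e^{\sqrt j}\rceil$. Then $\sum_jN_j^{-\delta}<\infty$ for every $\delta>0$. Since $W_N\sim cN^{1-a}/(1-a)$, we also have $W_{N_{j+1}}/W_{N_j}\to1$, and Lemma \ref{lem:sup} gives $\E M_N\ll N^{-2\varepsilon}\log N$. Therefore the series
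\begin{equation}\label{eq:good}
\sum_{j=1}^\infty N_j^{\varepsilon}M_{N_j}(\omega)
\end{equation}
has finite expectation and converges for almost every $\omega$. Fix such an $\omega$. This choice does not involve the system, the exponent $p$ or the function.

Let $(X,\mathcal{X},\mu,T)$ be a m.p.s.\ and let $f\in L^p(\mu)$ with $p>1$. By linearity we may assume $f\ge0$. Write $\bar f:=\E_\mu(f|\mathcal{I}(T))$ and
\[
A_Nf:=\frac1{W_N}\sum X_n\,f\circ T^n,\qquad D_Nf:=\frac1{W_N}\sum Y_n\,f\circ T^n.
\]
By \eqref{eq:herglotz}, $D_N$ has norm at most $M_N$ on $L^2(\mu)$. On $L^1(\mu)$ it has norm at most $2+M_N$, because $\sum|Y_n|\le2W_N+\sum Y_n$. Apply the first bound to $f\one_{\{f\le N^\varepsilon\}}$ and the second to $f\one_{\{f>N^\varepsilon\}}$. This gives
\[
\|D_Nf\|_1\le N^\varepsilon M_N+(2+M_N)\,N^{-\varepsilon(p-1)}\|f\|_p^p.
\]
The right-hand side is summable along $(N_j)$, since \eqref{eq:good} converges. Hence $D_{N_j}f\to0$ almost everywhere.

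The Birkhoff averages $B_nf:=\frac1n\sum_{k=1}^nf\circ T^k$ tend to $\bar f$ almost everywhere, and summation by parts gives
\[
A_Nf-D_Nf=\frac1{W_N}\Big(\sum_{n=1}^{N-1}n(\sigma_n-\sigma_{n+1})B_nf+N\sigma_NB_Nf\Big).
\]
The coefficients in the parentheses are nonnegative and add up to $W_N\to\infty$, so this also tends to $\bar f$ almost everywhere. Thus $A_{N_j}f\to\bar f$ almost everywhere. For $N_j\le N\le N_{j+1}$, the positivity of $f$ implies
\[
\frac{W_{N_j}}{W_{N_{j+1}}}A_{N_j}f\le A_Nf\le\frac{W_{N_{j+1}}}{W_{N_j}}A_{N_{j+1}}f,
\]
and so $A_Nf\to\bar f$ almost everywhere.

The case $f=1$ shows that $W_N^{-1}\sum X_n\to1$. In particular, $\omega$ lies in infinitely many $E_n$. Writing $\kappa_n=\kappa_n(\omega)$, we conclude that
\[
\frac1N\sum_{n=1}^Nf\circ T^{\kappa_n}=\frac{A_{\kappa_N}f}{A_{\kappa_N}1}\longrightarrow\bar f
\]
almost everywhere, which is \eqref{eq:main}. Convergence in $L^2(\mu)$ follows by dominated convergence when $f$ is bounded. It extends to all $f\in L^2(\mu)$ by density, since the averages and the conditional expectation are contractions.
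\end{proof}

\begin{remark}\label{rem:rate}
The proof allows slower rates. For a given $N$, the two lemmas involve only $\rho(1),\ldots,\rho(N)$, so they hold with $R$ replaced by $R_N:=\sum_{m\le N}\rho(m)$. If $R_N\ll N^{1-b}$ for some $b\in(a,1]$, then $\E M_N\ll N^{-(b-a)/2}\log N$, and the proof above applies with $\varepsilon=(b-a)/4$. This includes the rates in \cite[Remark 1]{DMS}. Also, the formula $\P(E_n)=cn^{-a}$ is needed only for large $n$, as finitely many terms affect none of the limits in the proof.
\end{remark}

The dynamical statement is deduced exactly as in \cite{DMS}. We include the argument for completeness.

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $E_n':=S^{-n}E_n$, so that $\nu(E_n')=cn^{-a}$. Given $n_1<\cdots<n_k$, let $g$ be the indicator of $\bigcap_{i=2}^kS^{-(n_i-n_2)}E_{n_i}$, which is a subset of $E_{n_2}$. By the invariance of $\nu$,
\[
\nu(E'_{n_1}\cap\cdots\cap E'_{n_k})=\int_{E_{n_1}}g\circ S^{n_2-n_1}\,d\nu
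\quad\text{and}\quad
\nu(E'_{n_2}\cap\cdots\cap E'_{n_k})=\int_Yg\,d\nu.
\]
So \eqref{eq:decay} shows that $(E'_n)_{n\in\N}$ satisfies \eqref{P} with rate $C\rho$. For these events $\kappa_n(y)=r_n(y,\mathcal{E})$, and Theorem \ref{main} applies.
\end{proof}

\subsection{Interval maps}
Suppose that a measure-preserving map of the interval has summable decay of correlations for functions of bounded variation against $L^1$. As observed in \cite{DMS}, targets made of a bounded number of intervals then satisfy \eqref{eq:decay}, because their indicators have uniformly bounded variation. Theorem \ref{thmA} therefore extends the applications given there to all $a\in(0,1)$ and $p>1$. For multiplication by $r$, the hypothesis can be checked directly.

\begin{proof}[Proof of Corollary \ref{corA}]
Let $Sy=ry\bmod1$ on $[0,1)$, let $I\subseteq[0,1)$ be an interval, and let $g$ be Lebesgue integrable. A change of variables gives
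\[
\int_Ig(S^my)\,dy=\int_0^1g(y)\,\frac{\#\{0\le k<r^m:\ (y+k)/r^m\in I\}}{r^m}\,dy.
\]
The fraction differs from the length of $I$ by at most $r^{-m}$. Hence the sets $E_n=(0,n^{-a})$ satisfy \eqref{eq:decay} with $\rho(m)=r^{-m}$, and the result follows from Theorem \ref{thmA}.
\end{proof}

Our argument uses $p>1$ in the truncation of $f$. It does not address the endpoint $p=1$, which is the subject of \cite[Question 2]{DMS}.

\begin{thebibliography}{99}

\bibitem{Bourgain1988}
J.~Bourgain.
On the maximal ergodic theorem for certain subsets of the integers.
\emph{Israel J. Math.}, 61(1):39--72, 1988.

\bibitem{BourgainIHES}
J.~Bourgain.
Pointwise ergodic theorems for arithmetic sets. With an appendix by the author, H.~Furstenberg, Y.~Katznelson and D.~S.~Ornstein.
\emph{Inst. Hautes \'Etudes Sci. Publ. Math.}, 69:5--45, 1989.

\bibitem{BCK}
W.~Burstein, L.~Catani, and B.~Krause.
Pointwise convergence of random ergodic averages at the $L^1$ endpoint.
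arXiv:2610.04106, 2026.

\bibitem{CC}
G.~Cohen and C.~Cuny.
On random almost periodic trigonometric polynomials and applications to ergodic theory.
\emph{Ann. Probab.}, 34(1):39--79, 2006.

\bibitem{DMS}
S.~Donoso, A.~Maass, and V.~Saavedra-Araya.
A pointwise ergodic theorem along return times of rapidly mixing systems.
arXiv:2502.17746, 2025.

\bibitem{DMoS}
S.~Donoso, S.~Mondal, and V.~Saavedra-Araya.
Ergodic averages for commutative transformations along return times.
arXiv:2601.16188, 2026.

\bibitem{FLW}
N.~Frantzikinakis, E.~Lesigne, and M.~Wierdl.
Random sequences and pointwise convergence of multiple ergodic averages.
\emph{Indiana Univ. Math. J.}, 61(2):585--617, 2012.

\bibitem{HS}
H.~Hang and I.~Steinwart.
A Bernstein-type inequality for some mixing processes and dynamical systems with an application to learning.
\emph{Ann. Statist.}, 45(2):708--743, 2017.

\bibitem{IK}
R.~Impagliazzo and V.~Kabanets.
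Constructive proofs of concentration bounds.
\emph{Electronic Colloquium on Computational Complexity}, Report 72, 2010.

\bibitem{LaVictoire}
P.~LaVictoire.
An $L^1$ ergodic theorem for sparse random subsequences.
\emph{Math. Res. Lett.}, 16(5):849--859, 2009.

\bibitem{PS}
A.~Panconesi and A.~Srinivasan.
Randomized distributed edge coloring via an extension of the Chernoff--Hoeffding bounds.
\emph{SIAM J. Comput.}, 26(2):350--368, 1997.

\bibitem{Saavedra}
V.~Saavedra-Araya.
Hitting times of shrinking targets: transversality and an ergodic theorem.
arXiv:2510.07450, 2025.

\bibitem{SZ}
R.~Salem and A.~Zygmund.
Some properties of trigonometric series whose terms have random signs.
\emph{Acta Math.}, 91:245--301, 1954.

\end{thebibliography}

\end{document}
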